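\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1. }}{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sa}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\w}{\omega}
\newcommand{\Can}{{}^{\omega}2}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ord}{\mathrm{Ord}}
\begin{document}

\begin{center}
{\large\bf COPIES OF THE RANDOM GRAPH VIA THE BINARY TREE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
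Let $G$ be a countable graph in which the Rado graph embeds. Kurili\'c and Todor\v cevi\'c proved that forcing with the copies of $G$ factors into a Sacks-like forcing followed by an $\w$-distributive one. We give a short proof of their theorem. The graph $G$ is replaced by the standard universal graph on the binary tree, where the step needed for fusion is performed by an explicit self-embedding. A brief additional argument recovers the result of Guzm\'an and Todor\v cevi\'c that the first factor is the Sacks forcing itself.
\end{abstract}

\section{Introduction}\label{S1}

This paper concerns the poset $\PP(X)=\{f[X]:f\in\Emb(X)\}$ of copies of a countable relational structure $X$. Here $\Emb(X)$ is the monoid of self-embeddings of $X$, and the order is inclusion. One way of comparing structures is to compare the Boolean completions $\ro\sq\PP(X)$ of the separative quotients of these posets, that is, to compare them as forcing notions \cite{Kdif}.

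For the rational line, Kurili\'c and Todor\v cevi\'c \cite{KTQ} showed that one obtains the Sacks forcing $\Sa$ followed by a $\sigma$-closed forcing. In \cite{KT} they turned to the Rado graph $R$. Call a graph {\it scattered} if $R$ does not embed in it, and let $\I_R$ be the ideal of scattered subsets of $R$. Our aim is a simple proof of their main result, whose terms are recalled in Section \ref{S2}.

\begin{te}[Kurili\'c, Todor\v cevi\'c]\label{main}
There are a poset $\PP$ and a $\PP$-name $\pi$ for a poset such that:

{\rm (a)} $\PP$ adds a generic real, has the $\aleph_0$-covering property (so it preserves $\w_1$), has the Sacks property and adds no splitting reals;

{\rm (b)} $1_\PP\Vdash$ ``$\pi$ is $\w$-distributive'';

{\rm (c)} for every countable non-scattered graph $G$,
\[
\ro\sq\PP(G)\cong\ro\,(P(R)/\I_R)^+\cong\ro(\PP*\pi).
\]
In particular, $\PP(G)$ and $\PP*\pi$ are forcing equivalent;

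{\rm (d)} the algebras in {\rm (c)} are weakly distributive.
\end{te}

The same authors later established the 2-localization property of $\PP(G)$ \cite{KT2}, and Guzm\'an and Todor\v cevi\'c \cite{GT} identified the first iterand.

\begin{te}[Guzm\'an, Todor\v cevi\'c]\label{sacks}
In Theorem \ref{main} one can take $\PP=\Sa$.
\end{te}

\noindent
(They also showed that $\pi$ is not equivalent to a $\sigma$-closed forcing. We do not treat that statement.)

The main difficulty in \cite{KT} is fusion. A finite set of vertices divides the rest of $R$ into finitely many orbits, and each orbit must be shrunk into a given dense set. If the orbits are shrunk independently, the edges between them may cease to be random. In \cite[Section 4]{KT} this is overcome by a back-and-forth construction, a construction of ``extendible'' copies and an induction on the size of the finite set. Fusion is then organized by labelings of copies. To exclude splitting reals, labelings are turned into trees, and strong subtrees back into labeled copies.

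We use a different graph. Since the algebra does not depend on $G$, we may work with the usual universal graph $T$ on the binary tree. There the orbits are replaced by cones, which are translates of one another, and we shrink {\it all the cones of a level by the same self-embedding}. The edges between the cones are then preserved automatically (Lemma \ref{lift}). This observation replaces Section 4 of \cite{KT}. A fusion becomes a pointwise limit of embeddings, and a strong subtree is already a copy, so labelings are not needed either.

The overall plan is that of \cite{KT}: prove a fusion theorem, read names from one generic real, and apply a partition theorem for trees. The graph $T$ is a standard tool in the Ramsey theory of $R$ (see \cite{EHP,Sau}). The invariance of the algebra under bi-embeddability is due to Kurili\'c \cite{Kdif}, and Lemma \ref{HL} is the easy one-tree case of the Halpern--L\"auchli theorem \cite{HL}; we prove both. To our recollection, \cite{GT} also makes use of a graph on the binary tree, while building on the fusion theorem of \cite{KT}; we have not had its full text at hand. Our contribution is the proof of fusion in Section \ref{S4} and the resulting shortening of the rest. Apart from basic forcing, we assume only the three classical facts stated in Section \ref{S2}.

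The proof of Theorem \ref{main} ends in Section \ref{S6}. Section \ref{S7}, which is not needed for it, proves Theorem \ref{sacks}. As in \cite{KT}, the results also describe the inverse of the right Green's pre-order on $\Emb(R)$, because $g\in f\circ\Emb(R)$ iff $g[R]\subseteq f[R]$.

\section{Preliminaries}\label{S2}

Embeddings of graphs are injections preserving edges and non-edges, and subsets of a graph carry the induced structure. For the following two properties of $R$ see \cite{Cam}.

\begin{fac}\label{rado}
{\rm (a)} Every countable graph embeds in $R$.

{\rm (b)} In any graph, a finite union of scattered sets is scattered.
\end{fac}

For an element $b$ of a Boolean algebra $\BB$, let $\BB\rs b$ be the relative algebra $\{a\in\BB:a\le b\}$. We need the Cantor--Bernstein theorem of Sikorski \cite{Sik} and Tarski \cite{Tar}.

\begin{fac}\label{CB}
If $\BB$ and $\CC$ are complete Boolean algebras, and $\BB\cong\CC\rs c$ and $\CC\cong\BB\rs b$ for some $b\in\BB$ and $c\in\CC$, then $\BB\cong\CC$.
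\end{fac}

The ground model is denoted by $V$. The third fact is the usual factorization through an intermediate extension \cite[Chapters 15 and 16]{Jech}.

\begin{fac}\label{quot}
Let $\BB$ be a complete Boolean algebra, $\rho$ a $\BB$-name for an element of $\Can$, and $\CC$ the complete subalgebra generated by the values $\|\rho(n)=1\|$, $n\in\w$. Then there is a $\CC^+$-name $\pi$ for a separative poset such that $\BB\cong\ro(\CC^+*\pi)$. For each $\BB$-generic filter $H$, the extension given by the first iterand is $V[H\cap\CC]=V[\rho_H]$.
\end{fac}

A separative poset is {\it $\w$-distributive} iff it adds no new $\w$-sequences of ordinals. A forcing has the {\it $\aleph_0$-covering property} iff every countable set of ordinals in its extensions is covered by a set which is countable in $V$. By a {\it slalom} we mean a function $S$ on $\w$ with $|S(n)|\le 2^n$ for all $n$; it {\it captures} a sequence $x$ iff $x(n)\in S(n)$ for all $n$. The {\it Sacks property} says that each $x:\w\to\w$ in the extension is captured by a slalom from $V$. A function $x:\w\to2$ is a {\it splitting real} iff it is constant on no infinite set from $V$. A complete Boolean algebra is {\it weakly distributive} iff, for every cardinal $\kappa$ and all elements $b_{n\alpha}$,
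\begin{equation}\label{wd}
\textstyle
\bigwedge_{n\in\w}\bigvee_{\alpha\in\kappa}b_{n\alpha}
=\bigvee_{S:\w\to[\kappa]^{<\w}}\ \bigwedge_{n\in\w}\bigvee_{\alpha\in S(n)}b_{n\alpha}.
\end{equation}

\begin{lem}\label{same}
If $G$ is a countable non-scattered graph, then $\ro\sq\PP(G)\cong\ro\,(P(R)/\I_R)^+$.
\end{lem}
\begin{pf}
Let $N(G)$ be the poset of non-scattered subsets of $G$ and let $\BB_G=\ro\sq N(G)$. By Fact \ref{rado}(a), $\PP(G)$ is dense in $N(G)$, so $\ro\sq\PP(G)\cong\BB_G$. An embedding of $G$ in $R$ identifies $N(G)$ with the part of $N(R)$ below its range. Hence $\BB_G$ is isomorphic to a relative algebra of $\BB_R$. The same holds with $G$ and $R$ interchanged, so $\BB_G\cong\BB_R$ by Fact \ref{CB}. Finally, the quotient map from $N(R)$ onto $(P(R)/\I_R)^+$ preserves order and incompatibility, so these two posets have isomorphic completions.
\end{pf}

\section{The binary tree as a graph}\label{S3}

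Let $T=\bigcup_{n\in\w}{}^n2$ and let $|v|$ denote the length of $v\in T$. Nodes of equal length are not adjacent, and for $|u|<|v|$ we put
\[
u\sim v\iff v(|u|)=1 .
\]
The {\it cone} of $t\in T$ is the set $T_t=\{t\cat v:v\in T\}$. Two things are immediate from the definition. First,
\begin{equation}\label{shift}
s\cat u\sim t\cat v\iff u\sim v,\qquad\text{whenever }|s|=|t|.
\end{equation}
In particular, $v\mapsto t\cat v$ is an isomorphism of $T$ onto $T_t$. Second, a map $f:T\to T$ is an embedding if there are $n_0<n_1<\cdots$ such that
\begin{equation}\label{level}
|f(s)|=n_{|s|}\quad\text{and}\quad f(s)(n_j)=s(j),\qquad\text{for all }s\in T\text{ and }j<|s|.
\end{equation}

\begin{lem}\label{cones}
{\rm (a)} The graph $T$ is non-scattered.

{\rm (b)} For $e\in\Emb(T)$ and $n\in\w$, the copies $e[T_t]$, $t\in{}^n2$, form a maximal antichain of $\PP(T)$ below $e[T]$.
\end{lem}
\begin{pf}
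(a) Enumerate $R$ as $r_0,r_1,\dots$ and define $v_k\in{}^k2$ by $v_k(j)=1$ iff $r_j\sim r_k$. Then $r_k\mapsto v_k$ is an embedding.

(b) These copies are disjoint and cover all but finitely many points of $e[T]$. By Fact \ref{rado}, each copy inside $e[T]$ meets one of them in a non-scattered set, and that set contains a copy of $T$.
\end{pf}

The next lemma is used only for splitting reals.

\begin{lem}\label{HL}
For each $c:T\to2$ there is an embedding $f$ of the form (\ref{level}) such that $c\circ f$ is constant and $f[T_s]\subseteq T_{f(s)}$ for all $s\in T$.
\end{lem}
\begin{pf}
There are $r\in T$, $i\in2$ and an infinite $N\subseteq\w$ with the following property: each $u\in T_r$ has, for all sufficiently large $n\in N$, an extension of length $n$ and color $i$. Indeed, if $r=\emptyset$, $i=1$, $N=\w$ do not work, then for some node $r$ there are infinitely many $n$ such that $r$ has no extension of length $n$ and color $1$. Take this $r$, the set $N$ of these $n$, and $i=0$.

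Choose $f(\emptyset)\in T_r$ of color $i$ and let $n_0=|f(\emptyset)|$. Suppose that $f$ maps ${}^k2$ into $T_r\cap{}^{n_k}2$. For a large enough $n_{k+1}\in N$, each of the finitely many nodes $f(s)\cat j$, where $s\in{}^k2$ and $j\in2$, has an extension of length $n_{k+1}$ and color $i$. Let $f(s\cat j)$ be such an extension.
\end{pf}

\section{Fusion of self-embeddings}\label{S4}

For $h\in\Emb(T)$ and $n\in\w$ define $h^{[n]}:T\to T$ by
\[
h^{[n]}(v)=
\begin{cases}
v & \text{if }|v|<n,\\
(v\rs n)\cat h(v) & \text{if }|v|\ge n.
\end{cases}
\]

\begin{lem}\label{lift}
$h^{[n]}\in\Emb(T)$, and $h^{[n]}$ maps each cone $T_t$ with $|t|\le n$ into itself.
\end{lem}
\begin{pf}
The map fixes the nodes of length $<n$ and keeps the first $n$ digits of all other nodes. This gives the claim about cones and, as $h$ is injective, the injectivity of $h^{[n]}$. It also shows that adjacency and non-adjacency of $u$ and $v$ are preserved when one of them has length $<n$. If $|u|,|v|\ge n$, then by (\ref{shift}) we have $h^{[n]}(u)\sim h^{[n]}(v)$ iff $h(u)\sim h(v)$ iff $u\sim v$.
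\end{pf}

\begin{te}\label{fusion}
Let $A\in\PP(T)$ and let $\D_n$, $n\in\w$, be dense open subsets of $\PP(T)$. Then there is $e\in\Emb(T)$ such that $e[T]\subseteq A$ and $e[T_t]\in\D_{|t|}$ for all $t\in T$.
\end{te}
\begin{pf}
List $T$ as $t_0,t_1,\dots$ in order of non-decreasing length, and let $e_0\in\Emb(T)$ have range $A$. Given $e_k\in\Emb(T)$, choose $B_k\in\D_{|t_k|}$ contained in the copy $e_k[T_{t_k}]$. Since $v\mapsto e_k(t_k\cat v)$ is an isomorphism of $T$ onto that copy, there is $h_k\in\Emb(T)$ such that $B_k=\{e_k(t_k\cat h_k(v)):v\in T\}$. Put
\[
e_{k+1}=e_k\circ h_k^{[\,|t_k|\,]}.
\]
Then $e_{k+1}\in\Emb(T)$ and $e_{k+1}[T_{t_k}]\subseteq B_k$. By Lemma \ref{lift} all later factors map $T_{t_k}$ into itself, so $e_m[T_{t_k}]\subseteq B_k$ for all $m>k$.

We have $e_{k+1}(v)=e_k(v)$ as soon as $|t_k|>|v|$. Let $e(v)$ be this eventual value. On each finite set $e$ agrees with almost all $e_m$. Therefore $e$ is an embedding, $e[T]\subseteq A$, and $e[T_{t_k}]\subseteq B_k$ for all $k$. Since $\D_{|t_k|}$ is open, it contains $e[T_{t_k}]$.
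\end{pf}

\section{The generic branch and sequences of ordinals}\label{S5}

Let $H$ be a $\PP(T)$-generic filter over $V$. If $e\in\Emb(T)\cap V$ and $e[T]\in H$, then by Lemma \ref{cones}(b) there is a unique $\rho_e\in\Can$ such that
\[
e[T_{\rho_e\rs n}]\in H,\quad\text{for all }n\in\w.
\]
The {\it generic branch} is $\rho=\rho_{\rm id}$. We use the same symbols for the corresponding names. Let $0^k$ be the sequence of $k$ zeros.

\begin{lem}\label{decode}
Let $e\in\Emb(T)$ and $x,y\in\Can$, and suppose that $e[T_{x\rs n}]\cap T_{y\rs n}\ne\emptyset$ for all $n$. Then $x(k)=y(|e(0^k)|)$ for all $k$. In particular,
\begin{equation}\label{rho}
e[T]\Vdash\forall k\ \ \rho_e(k)=\rho(|e(0^k)|).
\end{equation}
\end{lem}
\begin{pf}
Take $n>\max\{k,|e(0^k)|\}$ and $v\in T_{x\rs n}$ with $e(v)\in T_{y\rs n}$. Then
\[
x(k)=1\iff 0^k\sim v\iff e(0^k)\sim e(v)\iff y(|e(0^k)|)=1 .
\]
Any two members of $H$ intersect, so in $V[H]$ this applies to $x=\rho_e$ and $y=\rho$.
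\end{pf}

\begin{te}\label{ext}
The following hold in $V[H]$.

{\rm (a)} $\rho\notin V$.

{\rm (b)} Each $x:\w\to\Ord$ belongs to $V[\rho]$ and is captured by a slalom from $V$.

{\rm (c)} Each $x:\w\to2$ is constant on an infinite set from $V$.
\end{te}
\begin{pf}
(a) If a condition $e[T]$ forced $\rho=\check y$, then by (\ref{rho}) it would decide $\rho_e(0)$. But for each $i\in 2$ its extension $e[T_{\langle i\rangle}]$ forces $\rho_e(0)=i$.

(b) Let $\tau$ be a name for $x$ such that $T\Vdash\tau:\w\to\Ord$. Work in $V$ and let $A\in\PP(T)$. Apply Theorem \ref{fusion} to the sets $\D_n$ of conditions deciding $\tau(n)$. We obtain $e\in\Emb(T)$ and $c:T\to\Ord$ such that $e[T]\subseteq A$ and
\begin{equation}\label{read}
e[T_t]\Vdash\tau(|t|)=c(t),\quad\text{for all }t\in T.
\end{equation}
Since $A$ was arbitrary, there are such $e,c\in V$ with $e[T]\in H$. Then $x(n)=c(\rho_e\rs n)$ for all $n$. Thus $x\in V[\rho]$ by (\ref{rho}), and $x$ is captured by the slalom $S(n)=\{c(t):t\in{}^n2\}$.

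(c) Now take $\tau$ such that $T\Vdash\tau:\w\to2$. Given $A$, let $e$ and $c:T\to2$ be as in (\ref{read}). Lemma \ref{HL} gives $f$ and $n_0<n_1<\cdots$; let $i$ be the value of $c\circ f$. For each $s\in{}^k2$, the copy $(e\circ f)[T_s]$ is contained in $e[T_{f(s)}]$, so it forces $\tau(n_k)=i$. By Lemma \ref{cones}(b), the condition $(e\circ f)[T]\subseteq A$ forces $\tau(n_k)=i$ for all $k$. Hence densely many conditions force that $\tau$ is constant on an infinite set from $V$.
\end{pf}

\section{The factorization}\label{S6}

\begin{pf}[Proof of Theorem \ref{main}]
Let $\BB=\ro\sq\PP(T)$. Let $\CC$ and $\pi$ be given by Fact \ref{quot} for the name $\rho$, and put $\PP=\CC^+$. Then $\BB\cong\ro(\PP*\pi)$, and (c) follows from Lemma \ref{same}, applied to $G$ and to $T$.

The two steps of the iteration are $V\subseteq V[\rho]\subseteq V[H]$. By Theorem \ref{ext}(b) the second step adds no $\w$-sequences of ordinals, which proves (b).

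The first extension is generated by the real $\rho$, which is new by Theorem \ref{ext}(a). Since $V[\rho]\subseteq V[H]$, parts (b) and (c) of that theorem show that $\PP$ has the Sacks property and adds no splitting reals. If an enumeration of a countable set of ordinals is captured by a slalom $S\in V$, then the set is covered by $\bigcup_nS(n)$, which is countable in $V$. This proves (a).

For (d), regard $H$ as a generic ultrafilter on $\BB$ and suppose that it contains the left side of (\ref{wd}). In $V[H]$ choose $x:\w\to\kappa$ with $b_{n\,x(n)}\in H$ for all $n$. Some slalom $S:\w\to[\kappa]^{<\w}$ from $V$ captures $x$, so $H$ contains the right side. This proves the inequality $\le$ in (\ref{wd}), and the inequality $\ge$ always holds.
\end{pf}

\section{The first iterand is the Sacks forcing}\label{S7}

We regard $\Sa$ as the poset of non-empty perfect subsets of $\Can$. For $Q\in\Sa$ let $\tr(Q)=\{x\rs n:x\in Q,\ n\in\w\}$. In a generic extension, ``$\rho\in Q$'' means that $\rho$ is a branch of $\tr(Q)$.

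\begin{lem}\label{Z}
There is $Z\in\Sa$ such that $\tr(Q)$ contains a copy of $T$ whenever $Q\in\Sa$ and $Q\subseteq Z$.
\end{lem}
\begin{pf}
Let $C_0,C_1,\dots$ list the clopen subsets of $\Can$, each infinitely often. Define a continuous injection $\iota:\Can\to\Can$ by $\iota(x)(n)=1$ iff $x\in C_n$, and let $Z$ be its range. Let $Q=\iota[P]$ be perfect and fix a homeomorphism $g:P\to\Can$. Each relatively clopen subset of $P$ is the trace of a clopen set, so there are $n_0<n_1<\cdots$ such that $P\cap C_{n_j}=\{x\in P:g(x)(j)=1\}$. For $s\in T$ choose $x_s\in P$ with $s\subseteq g(x_s)$, and let $f(s)=\iota(x_s)\rs n_{|s|}$. Then $f$ maps $T$ into $\tr(Q)$ and satisfies (\ref{level}).
\end{pf}

\begin{lem}\label{generic}
$\PP(T)$ forces that $K=\{P\in\Sa^V:\rho\in P\}$ is an $\Sa$-generic filter over $V$.
\end{lem}
\begin{pf}
Let $\mathcal E\subseteq\Sa$ be dense and let $A\in\PP(T)$. By Lemma \ref{cones}(b), for each $n$ the copies contained in some $T_t$, $t\in{}^n2$, form a dense open set. So Theorem \ref{fusion} gives $e\in\Emb(T)$ and a length-preserving $c:T\to T$ such that $e[T]\subseteq A$ and $e[T_t]\subseteq T_{c(t)}$ for all $t$. Then $c$ preserves inclusion, and $\varphi(x)=\bigcup_nc(x\rs n)$ defines a continuous map $\varphi:\Can\to\Can$. By Lemma \ref{decode}, $\varphi(x)$ determines $x$. Thus $\varphi$ is a homeomorphism onto its range.

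Choose $P\in\mathcal E$ with $P\subseteq\varphi[Z]$. By Lemma \ref{Z} there is a copy $B\subseteq\tr(\varphi^{-1}[P])$. We claim that the condition $e[B]\subseteq A$ forces $\rho\in P$. Indeed, let $e[B]\in H$ and $n\in\w$. The set $e[B]\cap T_{\rho\rs n}$ is infinite, so it contains $e(v)$ for some $v\in B$ with $|v|\ge n$. Hence $\rho\rs n=c(v\rs n)\in\tr(P)$.

So $K$ meets every dense set from $V$, and it is clearly closed upwards. Let $P,Q\in K$. The perfect sets which are contained in $P\cap Q$, or are disjoint from $P$ or from $Q$, form a dense set. A member of $K$ in this set must be contained in $P\cap Q$, because the trees of disjoint closed sets have finite intersection. Thus $K$ is a filter.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sacks}]
By Lemma \ref{generic}, $j(a)=\|\exists P\in K\ (P\le a)\|$ defines a complete homomorphism $j:\ro\Sa\to\BB$. Its range is a complete subalgebra containing the values $\|\rho(n)=1\|$, so it includes $\CC$. Conversely, every element of the range is a join of elements
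\[
\textstyle j(P)=\bigwedge_{n\in\w}\ \bigvee_{t\in\tr(P)\cap{}^n2}\|t\subseteq\rho\|,\qquad P\in\Sa,
\]
and these lie in $\CC$. So the range is $\CC$. The kernel of a complete homomorphism is a principal ideal, whence $\CC\cong(\ro\Sa)\rs b$ for some $b\ne0$. Take $P\in\Sa$ with $P\le b$. Since $P$ is homeomorphic to $\Can$, we have $(\ro\Sa)\rs P\cong\ro\Sa$. Fact \ref{CB} now gives $\CC\cong\ro\Sa$, so the poset $\PP=\CC^+$ may be replaced by $\Sa$.
\end{pf}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Cam} P.~J. Cameron, The random graph, in: The Mathematics of Paul Erd\H os II, Algorithms Combin. 14, Springer, Berlin, 1997, 333--351.
\bibitem{EHP} P. Erd\H os, A. Hajnal, L. P\'osa, Strong embeddings of graphs into colored graphs, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, Amsterdam, 1975, 585--595.
\bibitem{GT} O. Guzm\'an, S. Todor\v cevi\'c, Forcing with copies of the Rado and Henson graphs, Ann. Pure Appl. Logic 174 (2023), no.~8, 103286.
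\bibitem{HL} J.~D. Halpern, H. L\"auchli, A partition theorem, Trans. Amer. Math. Soc. 124 (1966) 360--367.
\bibitem{Jech} T. Jech, Set Theory, third millennium edition, Springer, Berlin, 2003.
\bibitem{Kdif} M.~S. Kurili\'c, Different similarities, Arch. Math. Logic 54 (2015) 839--859.
\bibitem{KTQ} M.~S. Kurili\'c, S. Todor\v cevi\'c, Forcing by non-scattered sets, Ann. Pure Appl. Logic 163 (2012) 1299--1308.
\bibitem{KT} M.~S. Kurili\'c, S. Todor\v cevi\'c, Copies of the random graph, arXiv:1410.6320 (2014).
\bibitem{KT2} M.~S. Kurili\'c, S. Todor\v cevi\'c, Copies of the random graph: the 2-localization, arXiv:1411.3144 (2014).
\bibitem{Sau} N.~W. Sauer, Coloring subgraphs of the Rado graph, Combinatorica 26 (2006) 231--253.
\bibitem{Sik} R. Sikorski, On a generalization of theorems of Banach and Cantor--Bernstein, Colloq. Math. 1 (1948) 140--144.
\bibitem{Tar} A. Tarski, Cardinal Algebras, Oxford University Press, New York, 1949.
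\end{thebibliography}

\end{document}
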